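\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Rough Navier--Stokes equations]{Navier--Stokes equations with rough transport noise: uniqueness and the no-slip condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional Navier--Stokes equations with transport noise driven by a geometric $\alpha$-H\"older rough path. On the torus we prove uniqueness of weak solutions and the energy equality for all smooth divergence-free noise fields and all $\alpha>0$. This was known for constant fields. On a bounded domain with the no-slip condition we prove existence, uniqueness and stability for $\alpha>1/4$, and we show that stability fails for $\alpha<1/4$. In particular, the stochastic equations with no-slip condition generate a random dynamical system. The proof is by duality with a backward equation, which is solved by a Feynman--Kac type formula with an operator-valued weight.
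\end{abstract}

\keywords{Navier--Stokes equations, transport noise, rough paths, duality, boundary layers, random dynamical systems}
\subjclass[2020]{60L50, 35Q30, 60H15}
\maketitle

\section{Introduction}

Let $\dom$ be the torus $\mathbb T^2$ or a bounded domain in $\R^2$ with smooth boundary, and let $V$ be the space of divergence-free $H^1$ vector fields which vanish on the boundary. Weak solutions to the Navier--Stokes equations on $\dom$ are unique. The classical proof (see \cite[Ch.~III]{Tem}) has one step which is not a formal computation: if $w\in L^2(0,T;V)$ and $\partial_tw\in L^2(0,T;V')$, then
\begin{equation}\label{eq:LM}
\|w_t\|_{L^2}^2=\|w_0\|_{L^2}^2+2\int_0^t\la\partial_rw_r,w_r\ra\,dr .
\end{equation}
One applies this to the difference of two solutions and concludes with Gronwall's lemma.

\bigskip

Models of turbulence add a rapidly fluctuating field $\sigma_k\dot W^k$ to the advecting velocity. This leads to
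\begin{equation}\label{eq:NS}
\begin{cases}
du+(u\cdot\nabla u+\nabla p)\,dt+\sigma_k\cdot\nabla u\,d\bW^k=(\nu\Delta u+f)\,dt,\\
\operatorname{div}u=0,\qquad u|_{\partial\dom}=0 ,
\end{cases}
\end{equation}
where $\nu>0$ and we sum over $k=1,\dots,e$. For Brownian $W$ such equations have long been studied by It\^o calculus \cite{BCF,MR,FL}. The solution is then defined up to a null set which depends on the initial datum. It is natural to ask whether \eqref{eq:NS} is well posed for each fixed rough path $\bW$.

Hofmanov\'a, Leahy and Nilssen \cite{HLN1} defined weak solutions to \eqref{eq:NS} on the torus for rough paths of finite $p$-variation, $p<3$, and proved that they exist. In two dimensions they obtained uniqueness and the energy equality when the $\sigma_k$ are \emph{constant}. In \cite{HLN2} they proved well-posedness for a different noise, which includes a stretching term and has a closed vorticity equation. Later work has treated the selection of a random dynamical system in three dimensions \cite{CHNR} and the derivation of \eqref{eq:NS} from multiscale systems \cite{DH,LS}. As far as we know, uniqueness of weak solutions to \eqref{eq:NS} for non-constant fields has remained open, and there is no rough path theory with the no-slip condition.

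\bigskip

The first obstacle is the pressure. For scalar equations, the rough analogue of \eqref{eq:LM} is proved by doubling the variables \cite{BG,DGHT}, an argument designed for local operators. Once the pressure is eliminated, the noise in \eqref{eq:NS} acts through $\Gamma_k=P(\sigma_k\cdot\nabla)$, where $P$ is the Leray projector, and $\Gamma_k$ is not local.

The second obstacle is the wall. The operator $\Gamma_k$ does not preserve the no-slip condition, even if $\sigma_k$ vanishes near $\partial\dom$. Heuristically, an oscillation of $W$ of size $h^\alpha$ and duration $h$ creates a slip of size $h^\alpha$. Viscosity removes it in a layer of width $h^{1/2}$ and dissipates energy there at rate $h^{2\alpha-1/2}$. This points to a threshold at $\alpha=1/4$. Our main result confirms it; precise statements are in Theorems \ref{thm:forward} and \ref{thm:threshold}.

\begin{theorem}\label{thm:loose}
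Let the $\sigma_k$ be smooth, divergence-free and tangent to the boundary, and let $\bW$ be a geometric $\alpha$-H\"older rough path. Assume $\alpha>0$ on the torus and $\alpha>1/4$ on a bounded domain. Then \eqref{eq:NS} has exactly one weak solution for each initial datum of finite energy. The solution satisfies the energy equality and depends continuously, in the energy norm, on the initial datum and on $\bW$.

On a bounded domain, with a single noise field which is not a rigid motion, continuous dependence on $\bW$ fails for every $\alpha<1/4$.
\end{theorem}

We do not decide the case $\alpha=1/4$, and we do not try to lower the smoothness of the $\sigma_k$.

\bigskip

The strategy comes from Diehl, Friz and Stannat \cite{DFS}. For linear scalar equations, they define weak solutions by requiring $\la u_t,\phi\ra$ to be controlled by the driver. They prove uniqueness by pairing a weak solution with a regular solution of the dual equation, which they construct by a Feynman--Kac formula. We apply this scheme to the noise part of \eqref{eq:NS}. In our representation formula (Theorem \ref{thm:backward}) the scalar exponential weight is replaced by the solution of an operator-valued rough differential equation, which accounts for the pressure.

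On the torus, the pairing removes the rough term and leads back to \eqref{eq:LM}. On a domain the dual solutions slip along the wall, so they are not admissible test functions. The defect in the pairing is a Young integral against a path $\Lambda$, which may be viewed as the accumulated wall stress. The main estimate of this paper shows that $\Lambda$ has finite $4/3$-variation in the dual of $H^1$. When $3/4+\alpha>1$, this is enough to show that the wall does no work.

Several other tools are borrowed. Solutions are described by local expansions, as in Davie \cite{Dav} and in \cite{HLN1}. The smooth dependence of the Leray projector on a Lagrangian map goes back to Ebin and Marsden \cite{EM}, and our weight is a parallel transport in the sense of Kato \cite{Kat50}. Cutting off a stream function near the wall is due to Hopf; see also \cite{Kat84}. Conormal norms are standard in boundary layer theory, and the time exponent $1/4$ is familiar from parabolic trace theorems \cite{LM}.

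\bigskip

For Brownian drivers our solution is a version of the usual variational solution. Since it is defined for every rough path, it yields a continuous cocycle and a random attractor for the no-slip problem. The same holds for fractional Brownian motion with any Hurst index above $1/4$ (Corollary \ref{cor:RDS}).

\subsection{Notation}

Let $H$ be the orthogonal complement of the gradients in $L^2(\dom;\R^2)$, with inner product $\la\cdot,\cdot\ra$ and norm $|\cdot|$, and let $P$ be the orthogonal projector onto $H$. It is bounded on every Sobolev space $H^m$. We write $\cH^m=H\cap H^m$, with norm $\|\cdot\|_m$. Thus $V=H\cap H^1_0$ on a domain and $V=\cH^1$ on the torus. Smooth fields are dense in $\cH^m$ and in $V$.

Throughout, $\sigma_1,\dots,\sigma_e\in C^\infty(\bar\dom;\R^2)$ are divergence-free and tangent to $\partial\dom$. For a matrix field $a$ we set
\[
\Gamma_kw:=P(\sigma_k\cdot\nabla w),\qquad M(a)w:=P(aw),\qquad w\in H .
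\]
The operators $\Gamma_k:\cH^{m+1}\to\cH^m$ are skew-symmetric in $H$, and $M(a)^*=M(a^T)$. Given $f\in L^2(0,T;V')$, the drift of \eqref{eq:NS} is
\[
\la b_t(u),\phi\ra:=-\nu\la\nabla u_t,\nabla\phi\ra-\la u_t\cdot\nabla u_t,\phi\ra+\la f_t,\phi\ra,\qquad\phi\in V .
\]
By Ladyzhenskaya's inequality $\|w\|_{L^4}^2\le C|w|\,\|w\|_1$,
\begin{equation}\label{eq:bbound}
\|b_t(u)\|_{V'}\le C(1+|u_t|)\|u_t\|_1+\|f_t\|_{V'} .
\end{equation}

Let $\alpha\in(0,1)$ and $N=\lfloor1/\alpha\rfloor$, so that $(N+1)\alpha>1$. A geometric $\alpha$-H\"older rough path $\bW$ is a limit of smooth paths, with their iterated integrals $\bW^{k_1\dots k_n}_{s,t}$, $n\le N$, in the $\alpha$-H\"older rough path metric \cite{FV}. Its homogeneous norm is $\|\bW\|_\alpha$. We put
\[
\cT_{s,t}\phi:=\phi+\sum_{n=1}^N\bW_{s,t}^{k_1\dots k_n}\,\Gamma_{k_1}\cdots\Gamma_{k_n}\phi,\qquad m_0:=N+3 .
\]
Increments of paths are written $v_{s,t}=v_t-v_s$. A \emph{control} is a non-negative superadditive function $\omega(s,t)$ which tends to zero uniformly as $t-s\to0$. Finally,
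\[
\kappa:=1/2\ \text{ on the torus},\qquad\kappa:=1/4\ \text{ on a domain},
\]
so that the condition on $\alpha$ in Theorem \ref{thm:loose} reads $\alpha+\kappa>1/2$.

\section{The backward equation}

For smooth $W$, the equation dual to the noise part of \eqref{eq:NS} is
\begin{equation}\label{eq:back}
-\partial_r\psi_r=\Gamma_k\psi_r\,\dot W^k_r,\qquad\psi_t=\phi .
\end{equation}
It has no viscosity and carries no boundary condition other than tangency. We look for its solution in the form $\psi_r=Q_r^{-1}Q_t\phi$.

Fix $m\ge m_0$. On a domain, let $\rho$ be the distance to the boundary. Choose $\delta_0\in(0,1)$ such that $\rho$ is smooth on a neighbourhood of $\{\rho\le\delta_0\}$ in $\bar\dom$. Let $Z=\nabla^\perp\tilde\rho$, where $\tilde\rho\in C^\infty(\bar\dom)$ agrees with $\rho$ on that set. The Lie derivative $Lw:=Z\cdot\nabla w-DZ\,w$ maps $\cH^{j+1}$ to $\cH^j$. We use the conormal norms
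\[
\|w\|_{(\lambda)}:=\sum_{j=0}^{m+1}\lambda^j\|L^jw\|_1,\qquad w\in\cH^{m+2},\ \lambda\in[0,1].
\]
Let $\cA$ be the Banach algebra of operators which are bounded on $\cH^j$ for $0\le j\le m+2$ and, on a domain, also bounded for $\|\cdot\|_{(\lambda)}$ uniformly in $\lambda$. Its norm is the supremum of all these operator norms. The map $a\mapsto M(a)$ is bounded from $C^{m+2}$ to $\cA$ (Lemma \ref{lem:layer}).

On a domain, extend the $\sigma_k$ to $C_c^\infty(\R^2;\R^2)$. For a map $\Phi$ close to the identity in $C^{m+3}(\bar\dom;\R^2)$ set
\[
G:=D\Phi^TD\Phi,\qquad K_k(\Phi):=M(G)^{-1}M\big(D\Phi^T(D\sigma_k\circ\Phi)D\Phi\big).
\]
(On the torus, $\Phi-\mathrm{id}$ is periodic.) Let $\mathcal B$ be a ball around $(\mathrm{id},I)$ in $C^{m+3}\times\cA$, so small that on it $\|D\Phi-I\|_\infty$, $\|M(G)-I\|_\cA$ and $\|E-I\|_\cA$ are at most $1/2$. The system
\begin{equation}\label{eq:char}
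d\Phi_t=\sigma_k\circ\Phi_t\,d\bW^k_t,\qquad dE_t=E_tK_k(\Phi_t)\,d\bW^k_t
\end{equation}
has smooth vector fields on $\mathcal B$, with bounded derivatives of every order.

Call $(\Phi,E)\in\mathcal B$ \emph{admissible} if $\Phi$ is a volume-preserving diffeomorphism of $\bar\dom$ and $E^*E=M(G)$ on $H$. In this case the push-forward $\Pi\varphi:=(D\Phi\,\varphi)\circ\Phi^{-1}$ is an isomorphism of $V$ and of $\cH^j$, $j\le m+2$, and we define $Q:=E\Pi^{-1}$. A change of variables gives
\begin{equation}\label{eq:conj}
\Pi^*M(a)\Pi=M\big(D\Phi^T(a\circ\Phi)D\Phi\big).
\end{equation}
Hence $\Pi^*\Pi=M(G)=E^*E$, so $Q$ is unitary on $H$. Moreover $K_k(\Phi)=\Pi^{-1}M(D\sigma_k)\Pi$.

\begin{lemma}\label{lem:smoothback}
Let $W$ be Lipschitz on $[s,t]$ and let $(\Phi,E)$ solve \eqref{eq:char} in $\mathcal B$ with an admissible initial value. Then $(\Phi_r,E_r)$ is admissible for all $r$, and
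\begin{equation}\label{eq:Q}
Q_r\phi=Q_s\phi+\int_s^rQ_{r'}\Gamma_k\phi\,dW^k_{r'},\qquad\phi\in\cH^1 .
\end{equation}
\end{lemma}

\begin{proof}
The flow of a divergence-free tangent field preserves $\bar\dom$ and the volume. Since
\[
\partial_rG=D\Phi^T\big((D\sigma_k+D\sigma_k^T)\circ\Phi\big)D\Phi\,\dot W^k,
\]
both $M(G_r)$ and $E_r^*E_r$ solve the linear equation $\dot X=(K_k^*X+XK_k)\dot W^k$. They therefore coincide.

Next, $\Pi_r^{-1}\phi=(D\Phi_r)^{-1}\,\phi\circ\Phi_r$, so
\[
\partial_r\Pi_r^{-1}\phi=\Pi_r^{-1}(\sigma_k\cdot\nabla\phi-D\sigma_k\,\phi)\dot W^k=\Pi_r^{-1}\big(\Gamma_k-M(D\sigma_k)\big)\phi\,\dot W^k .
\]
The second equality holds because the Lie bracket of $\sigma_k$ and $\phi$ belongs to $H$. As $\partial_rE=E\Pi^{-1}M(D\sigma_k)\Pi\,\dot W^k$, the terms with $M(D\sigma_k)$ cancel in $\partial_r(E\Pi^{-1}\phi)$.
\end{proof}

\begin{theorem}\label{thm:backward}
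Let $\alpha\in(0,1)$, $m\ge m_0$ and $R>0$. There are $T_0,C>0$ such that the following holds whenever $T\le T_0$ and $\|\bW\|_\alpha\le R$. The system \eqref{eq:char}, started at $(\mathrm{id},I)$, has an admissible solution on $[0,T]$, with these properties.
\begin{enumerate}[(i)]
\item {\bf Feynman--Kac representation.} The operators
\[
Q_t\phi=E_t\big[(D\Phi_t)^{-1}\,\phi\circ\Phi_t\big]
\]
are unitary on $H$. The paths $E$ and $E^{-1}$ are bounded and $\alpha$-H\"older in $\cA$, and $E^*$ is bounded in $\cA$. The operators $\Pi_t^{\pm1}$ are bounded on $\cH^j$, $j\le m+2$. All these bounds are at most $C$, and
\begin{equation}\label{eq:Pi}
\|\Pi_r\Pi_t^{-1}\phi-\phi\|_1\le C|t-r|^\alpha\|\phi\|_{m_0}.
\end{equation}
\item {\bf Regular backward solution.} For $s\le t$ and $\phi\in\cH^{m_0}$,
\begin{equation}\label{eq:Taylor}
|Q_t\phi-Q_s\cT_{s,t}\phi|\le C|t-s|^{(N+1)\alpha}\|\phi\|_{m_0}.
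\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:RDE} provides a solution which is $\alpha$-H\"older in $C^{m+3}\times\cA$ and is a uniform limit of solutions driven by smooth paths. Admissibility passes to the limit.

(i) Inversion is Lipschitz on $\{\|E-I\|_\cA\le1/2\}$, and $E^*=M(G)E^{-1}$. This gives the bounds on $E$. For two admissible pairs we have
\begin{equation}\label{eq:PiLip}
\|\Pi^{-1}\phi-\tilde\Pi^{-1}\phi\|_1\le C\|\Phi-\tilde\Phi\|_{C^2}\|\phi\|_{C^2}\le C\|\Phi-\tilde\Phi\|_{C^2}\|\phi\|_{m_0},
\end{equation}
because $m_0\ge4$. This implies \eqref{eq:Pi}.

(ii) Let $\tilde W$ be the Lipschitz path on $[s,t]$ from Lemma \ref{lem:RDE}, and let $(\tilde\Phi,\tilde E)$ solve \eqref{eq:char} along $\tilde W$ from $(\Phi_s,E_s)$. Iterate \eqref{eq:Q} $N+1$ times and use that $\tilde Q_r$ is unitary. Since $\tilde W$ has length at most $C|t-s|^\alpha$ and the same iterated integrals as $\bW$ up to level $N$, we obtain \eqref{eq:Taylor} with $\tilde Q_t$ in place of $Q_t$. The distance from $(\tilde\Phi_t,\tilde E_t)$ to $(\Phi_t,E_t)$ is at most $C|t-s|^{(N+1)\alpha}$. By \eqref{eq:PiLip}, $|\tilde Q_t\phi-Q_t\phi|$ is therefore bounded by the right-hand side of \eqref{eq:Taylor}.
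\end{proof}

\section{The forward equation}

We now turn to \eqref{eq:NS}, beginning again with smooth drivers.

\begin{lemma}\label{lem:smoothfor}
Let $W$ be smooth and $u_0\in H$. There is a unique $u\in C([0,T];H)\cap L^2(0,T;V)$ with initial value $u_0$ such that
\begin{equation}\label{eq:classical}
\la u_{s,t},\phi\ra=\int_s^t\la b_r(u),\phi\ra\,dr+\int_s^t\la u_r,\Gamma_k\phi\ra\,dW^k_r,\qquad\phi\in V.
\end{equation}
It satisfies the energy equality
\begin{equation}\label{eq:energy}
|u_t|^2+2\nu\int_0^t|\nabla u_r|^2dr=|u_0|^2+2\int_0^t\la f_r,u_r\ra\,dr .
\end{equation}
Moreover $|\la u_{s,t},\phi\ra|\le C|t-s|^{1/4}\|\phi\|_1$ for all $\phi\in\cH^1$, where $C$ depends on $u$ and $W$.
\end{lemma}

\begin{proof}
The first two statements are classical \cite[Ch.~III]{Tem}, since the extra term is transport by a bounded divergence-free field. We have $\partial_tu\in L^2(0,T;V')$, which gives the last statement on the torus. On a domain, write $\phi=R_\delta\phi+(\phi-R_\delta\phi)$ with the corrector of Lemma \ref{lem:layer}. Then
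\[
|\la u_{s,t},\phi\ra|\le C(\delta^{1/2}+|t-s|^{1/2}\delta^{-1/2})\|\phi\|_1,
\]
and for small $t-s$ we take $\delta=|t-s|^{1/2}$.
\end{proof}

For rough drivers it is convenient to allow a general drift $b\in L^2(0,T;V')$, that is, to consider
\begin{equation}\label{eq:linear}
du=b\,dt-\Gamma_ku\,d\bW^k .
\end{equation}

\begin{definition}[{\bf weak solution}]\label{def:weak}
Let $u:[0,T]\to H$ be weakly continuous with $u\in L^2(0,T;V)$, and set
\[
u^\sharp_{s,t}(\phi):=\la u_t,\phi\ra-\la u_s,\cT_{s,t}\phi\ra .
\]
We call $u$ a weak solution to \eqref{eq:linear} if there are an integer $m\ge N$, exponents $\theta>1-\alpha$ and $\zeta>1$, and a control $\omega$ such that, for all $s\le t$ with $t-s$ small enough,
\begin{align}
|u^\sharp_{s,t}(\phi)|&\le\omega(s,t)^\theta\|\phi\|_m,&&\phi\in\cH^m,\label{eq:a}\\
\Big|u^\sharp_{s,t}(\phi)-\int_s^t\la b_r,\phi\ra\,dr\Big|&\le\omega(s,t)^\zeta\|\phi\|_m,&&\phi\in V\cap\cH^m.\label{eq:b}
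\end{align}
It is a weak solution to \eqref{eq:NS} if this holds with $b=b(u)$.
\end{definition}

\begin{remark}
Condition \eqref{eq:a} is the counterpart of the requirement in \cite{DFS} that the tested solution be controlled by the driver. With it, the sewing lemma applies to $\la u_s,(\cT_{s,t}-I)\phi\ra$ and defines the rough integral $\int\la u,\Gamma_k\phi\ra\,d\bW^k$ for smooth $\phi$. Condition \eqref{eq:b} then expresses \eqref{eq:classical}. On a domain, \eqref{eq:a} has to include fields which slip, because $\Gamma_k\phi\notin V$ in general. On the torus, \eqref{eq:a} follows from \eqref{eq:b}, with $\theta=1$. So for $N=2$ every weak solution in the sense of \cite{HLN1} is one in our sense. No energy inequality is assumed.
\end{remark}

\begin{theorem}\label{thm:forward}
Let $\bW$ be a geometric $\alpha$-H\"older rough path on $[0,T]$, with $\alpha\in(0,1)$ on the torus and $\alpha\in(1/4,1)$ on a domain. Let $u_0\in H$ and $f\in L^2(0,T;V')$.
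\begin{enumerate}[(i)]
\item {\bf Weak solution.} Equation \eqref{eq:NS} has exactly one weak solution $u$ with initial value $u_0$. It belongs to $C([0,T];H)$ and satisfies \eqref{eq:energy}. For smooth $W$ it is the solution of Lemma \ref{lem:smoothfor}.
\item {\bf Stability.} Let $\bW^n\to\bW$ in the $\alpha$-H\"older rough path metric, and let $u^n$ be the solution with data $(u^n_0,\bW^n)$. If $u_0^n\to u_0$ weakly in $H$, then $u^n\to u$ in $L^2(0,T;H)$. If $u^n_0\to u_0$ strongly, then $u^n\to u$ in $C([0,T];H)\cap L^2(0,T;V)$.
\end{enumerate}
\end{theorem}

The proof rests on the following rough version of \eqref{eq:LM}, which we prove right after the theorem.

\begin{lemma}[Duality]\label{lem:key}
Let $\alpha+\kappa>1/2$ and $\|\bW\|_\alpha\le R$, and let $u$ be a weak solution to \eqref{eq:linear}. Then $u\in C([0,T];H)$ and
\begin{equation}\label{eq:roughLM}
|u_t|^2=|u_0|^2+2\int_0^t\la b_r,u_r\ra\,dr .
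\end{equation}
Set $\varpi(s,t):=\int_s^t(\|u_r\|_1^2+\|b_r\|_{V'}^2)\,dr$. There are $C,h_0>0$, depending only on $\dom$, the $\sigma_k$, $\alpha$ and $R$, such that for $h=t-s\le h_0$
\begin{align}
|u^\sharp_{s,t}(\phi)|&\le C\big(h^\kappa\varpi(s,t)^{1/2}+h^{(N+1)\alpha}|u_s|\big)\|\phi\|_{m_0},\label{eq:a2}\\
\Big|u^\sharp_{s,t}(\phi)-\int_s^t\la b_r,\phi\ra\,dr\Big|&\le C\big(h^{\alpha+\kappa}\varpi(s,t)^{1/2}+h^{(N+1)\alpha}|u_s|\big)\|\phi\|_{m_0}.\label{eq:b2}
\end{align}
Here $\phi\in\cH^{m_0}$ in \eqref{eq:a2} and $\phi\in V\cap\cH^{m_0}$ in \eqref{eq:b2}.
\end{lemma}

If $\varpi$ is any bounded additive function and $a>0$, then $h^a\varpi^{1/2}$ is the $(a+1/2)$-th power of a control. Hence \eqref{eq:a2} and \eqref{eq:b2} imply \eqref{eq:a} and \eqref{eq:b} with
\begin{equation}\label{eq:exponents}
m=m_0,\qquad\theta=\kappa+\tfrac12,\qquad\zeta=\min\{\alpha+\kappa+\tfrac12,\ (N+1)\alpha\}.
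\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:forward}]
{\bf Uniqueness.} A weakly continuous path is bounded in $H$. So by \eqref{eq:bbound} every weak solution has $b(u)\in L^2(0,T;V')$, and Lemma \ref{lem:key} gives its continuity and \eqref{eq:energy}. The difference $w=u-\tilde u$ of two weak solutions solves \eqref{eq:linear} with $b=b(u)-b(\tilde u)$. If $w_0=0$, then \eqref{eq:roughLM} gives
\[
|w_t|^2+2\nu\int_0^t|\nabla w|^2dr=-2\int_0^t\la w\cdot\nabla u,w\ra\,dr\le\nu\int_0^t|\nabla w|^2dr+C\int_0^t(1+\|u\|_1^2)|w|^2dr .
\]
Thus $w=0$ by Gronwall's lemma.

{\bf Smooth drivers.} Let $u$ be as in Lemma \ref{lem:smoothfor}. First regard $W$ as a rough path of exponent $9/10$, for which $N=1$. Then \eqref{eq:a} holds with $\theta=1/4$. The left-hand side of \eqref{eq:b} is
\[
\Big|\int_s^t\la u_{s,r},\Gamma_k\phi\ra\,dW_r^k\Big|\le C|t-s|^{5/4}\|\phi\|_2 .
\]
So $u$ is a weak solution for this exponent, and Lemma \ref{lem:key} improves $\theta$ to $\kappa+1/2$. The terms of level at least two in $\cT_{s,t}$ are $O(|t-s|^2)$. Hence $u$ is a weak solution for the given $\alpha$ as well.

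{\bf Existence and stability.} Let $u^n$ be weak solutions with data $(u_0^n,\bW^n)$, where $u^n_0\to u_0$ weakly and $\bW^n\to\bW$. By \eqref{eq:energy} and \eqref{eq:bbound}, the $u^n$ are bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$ and the numbers $\varpi^n(0,T)$ are bounded. By \eqref{eq:a2}, the $u^n$ are equicontinuous in $(\cH^{m_0})^*$.

The embeddings $V\subset H\subset(\cH^{m_0})^*$ are compact. So a subsequence converges to some $u$ in $C([0,T];(\cH^{m_0})^*)$, in $L^2(0,T;H)$, and weakly in $L^2(0,T;V)$. By Helly's theorem we may assume that $\varpi^n$ converges pointwise to a bounded additive function. We can now pass to the limit in \eqref{eq:a2} and \eqref{eq:b2}, after bounding $|u^n_s|$ by a constant. For the nonlinear term we use
\[
\la u^n\cdot\nabla u^n,\phi\ra=-\la u^n\otimes u^n,\nabla\phi\ra\quad\text{and}\quad\cH^{m_0}\subset C^1 .
\]
By \eqref{eq:exponents}, $u$ is a weak solution with data $(u_0,\bW)$. Taking $W^n$ smooth proves existence. By uniqueness the whole sequence converges, which is the first claim in (ii).

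Suppose that $u^n_0\to u_0$ strongly. The right-hand side of \eqref{eq:energy} at $t=T$ converges, both terms on the left are lower semicontinuous, and the limit also satisfies \eqref{eq:energy}. Hence $\int_0^T|\nabla u^n|^2dr\to\int_0^T|\nabla u|^2dr$, and $u^n\to u$ in $L^2(0,T;V)$. Then \eqref{eq:energy} shows that $|u^n_t|\to|u_t|$ uniformly in $t$. Also $\la u^n_t-u_t,u_t\ra\to0$ uniformly, because $\{u_t:t\le T\}$ is compact in $H$. So $u^n\to u$ in $C([0,T];H)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
We may assume $m\ge m_0$ and $\theta\le\kappa+1/2$. It suffices to prove the lemma with $C$ and $h_0$ depending also on $m$ and $\theta$: the conclusion shows that the values \eqref{eq:exponents} may be used, and we then repeat the argument with them. All claims are local in time. After a time shift we may therefore assume that $T$ is small, and use Theorem \ref{thm:backward} on $[0,T]$.

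{\bf Step 1: pairing with the backward solution.} Put
\[
v_t:=Q_tu_t,\qquad z_t:=\Pi_t^{-1}u_t,\qquad\la F_t,\varphi\ra:=\la b_t,\Pi_t\varphi\ra\quad(\varphi\in V).
\]
Then $v_t=E_tz_t$, $z\in L^2(0,T;V)$, $|v_t|=|u_t|$ and $\la F_t,z_t\ra=\la b_t,u_t\ra$. Extend $F_t$ to $\cH^1$ by zero on the orthogonal complement of $V$. By unitarity and \eqref{eq:Taylor},
\begin{equation}\label{eq:pair}
\big|\la v_{s,t},Q_t\phi\ra-u^\sharp_{s,t}(\phi)\big|=\big|\la Q_su_s,\,Q_t\phi-Q_s\cT_{s,t}\phi\ra\big|\le C|t-s|^{(N+1)\alpha}|u_s|\,\|\phi\|_{m_0}.
\end{equation}
The $Q_t^{-1}$ are uniformly bounded on $\cH^m$. So \eqref{eq:a} shows that $v$ is continuous and has finite $q$-variation in $(\cH^m)^*$, where $q:=1/\theta$. Being bounded in $H$, it is also weakly continuous in $H$.

Since $\theta+\alpha>1$, we can define by Young integration \cite[Ch.~6]{FV}
\[
\Lambda_t(\varphi):=\int_0^t\la dv_r,E_r\varphi\ra-\int_0^t\la F_r,\varphi\ra\,dr,\qquad\varphi\in\cH^m .
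\]
The path $\Lambda$ is continuous and has finite $q$-variation in $(\cH^m)^*$.

Let $\varphi\in V\cap\cH^m$ and take $\phi=\Pi_t\varphi$, so that $Q_t\phi=E_t\varphi$. By \eqref{eq:pair} and \eqref{eq:b},
\[
\la v_{s,t},E_t\varphi\ra=\int_s^t\la b_r,\Pi_t\varphi\ra\,dr+O\big(\omega(s,t)^\zeta+|t-s|^{(N+1)\alpha}\big).
\]
Sum this over partitions with mesh tending to zero and use \eqref{eq:Pi}. We find that
\begin{equation}\label{eq:vanish}
\Lambda_t(\varphi)=0\qquad\text{for }\varphi\in V\cap\cH^m .
\end{equation}
Associativity of the Young integral gives
\begin{equation}\label{eq:v}
\la v_{s,t},\chi\ra=\int_s^t\la F_r,E_r^{-1}\chi\ra\,dr+\int_s^t\la d\Lambda_r,E_r^{-1}\chi\ra,\qquad\chi\in\cH^m .
\end{equation}

{\bf Step 2: the wall term.} On the torus, $\Lambda=0$ by \eqref{eq:vanish}. On a domain we claim that
\begin{equation}\label{eq:wall}
|\Lambda_{s,t}(w)|\le C|t-s|^{1/4}\varpi(s,t)^{1/2}\|w\|_1,\qquad w\in\cH^{m+2}.
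\end{equation}
Fix $\lambda\in(0,1]$. Let $\|\Lambda_{s,t}\|_\lambda$ be the supremum of $|\Lambda_{s,t}(w)|$ over $w\in\cH^{m+2}$ with $\|w\|_{(\lambda)}\le1$. Let $[\Lambda]_{s,t}$ be the $q$-variation of $\Lambda$ on $[s,t]$ in this norm. By \eqref{eq:vanish} and Lemma \ref{lem:layer}\,(ii),
\[
\|\Lambda_{s,t}\|_\lambda\le C\lambda^{-m-1}\|\Lambda_{s,t}\|_{(\cH^m)^*}.
\]
So $\Lambda$ is continuous in this norm and $[\Lambda]_{0,T}<\infty$. We use only this qualitative information, and the constants below do not depend on $\lambda$.

Let $s<t$ be such that $u_s,u_t\in V$, let $t-s\le h\le T$, and put $\delta=h^{1/2}$. Given $w$ with $\|w\|_{(\lambda)}\le1$, set $\varphi=R_\delta w$. Then $\Lambda_{s,t}(w)=\Lambda_{s,t}(\varphi)$ by \eqref{eq:vanish}. Formula \eqref{eq:v} with $\chi=E_s\varphi$ reads
\[
\Lambda_{s,t}(w)=\la E_s^*v_{s,t},\varphi\ra-\int_s^t\la F_r,E_r^{-1}E_s\varphi\ra\,dr-\int_s^t\la d\Lambda_r,(E_r^{-1}E_s-I)\varphi\ra .
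\]
We estimate the three terms with Lemma \ref{lem:layer}\,(i) and Theorem \ref{thm:backward}\,(i).
\begin{itemize}
\item The first is at most $C\delta^{3/2}(\|u_s\|_1+\|u_t\|_1)$.
\item The second is at most $Ch^{1/2}\varpi(s,t)^{1/2}\delta^{-1/2}$.
\item The third is at most $C[\Lambda]_{s,t}\,h^\alpha\delta^{-1/2}$. This is the Young--Lo\`eve estimate in the norm $\|\cdot\|_{(\lambda)}$, for which $E^{-1}$ is $\alpha$-H\"older uniformly in $\lambda$.
\end{itemize}
Therefore
\begin{equation}\label{eq:ae}
\|\Lambda_{s,t}\|_\lambda\le Ch^{3/4}(\|u_s\|_1+\|u_t\|_1)+Ch^{1/4}\varpi(s,t)^{1/2}+Ch^{\alpha-1/4}[\Lambda]_{s,t}.
\end{equation}

Now let $s<t$ be arbitrary, and put $h=t-s$ and $h_j=2^{-j}h$. For $j\ge1$ choose
\[
s_j\in(s+h_{j+1},s+h_j),\qquad t_j\in(t-h_j,t-h_{j+1})
\]
at which $u$ lies in $V$ and $\|u\|_1^2\le\varpi(s,t)/h_{j+1}$. Apply \eqref{eq:ae} on $[s_1,t_1]$ with $h$, and on $[s_{j+1},s_j]$ and $[t_j,t_{j+1}]$ with $h_j$. Since $\alpha>1/4$, the bounds are summable in $j$. By continuity of $\Lambda$,
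\[
\|\Lambda_{s,t}\|_\lambda\le C|t-s|^{1/4}\varpi(s,t)^{1/2}+CT^{\alpha-1/4}[\Lambda]_{s,t}.
\]
As $q\ge4/3$, the $q$-th powers of both terms on the right are superadditive. The same bound therefore holds for $[\Lambda]_{s,t}$ in place of $\|\Lambda_{s,t}\|_\lambda$. For $T$ small we absorb the last term, which is finite. Letting $\lambda\downarrow0$ gives \eqref{eq:wall}.

{\bf Step 3: the remainders.} By \eqref{eq:wall} and density, $\Lambda$ extends to a path in $(\cH^1)^*$ which vanishes on $V$. Its $4/3$-variation on $[s,t]$ is at most $C|t-s|^{1/4}\varpi(s,t)^{1/2}$. Since $3/4+\alpha>1$, formula \eqref{eq:v} extends to all $\chi\in\cH^1$. In both geometries it gives, with $h=t-s$,
\[
|\la v_{s,t},\chi\ra|\le Ch^\kappa\varpi(s,t)^{1/2}\|\chi\|_1 .
\]
Together with \eqref{eq:pair} this proves \eqref{eq:a2}.

Next take $\chi=E_a\varphi$ in \eqref{eq:v}, where $\varphi\in V$ and $a\in\{s,t\}$. Since $\Lambda_{s,t}(\varphi)=0$, the Young--Lo\`eve estimate yields
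\begin{equation}\label{eq:local}
\Big|\la v_{s,t},E_a\varphi\ra-\int_s^t\la F_r,\varphi\ra\,dr\Big|\le Ch^{\alpha+\kappa}\varpi(s,t)^{1/2}\|\varphi\|_1 .
\end{equation}
With $a=t$ and $\varphi=\Pi_t^{-1}\phi$, estimates \eqref{eq:local}, \eqref{eq:pair} and \eqref{eq:Pi} prove \eqref{eq:b2}.

{\bf Step 4: the energy.} We have $|v_t|^2-|v_s|^2=\la v_{s,t},E_sz_s\ra+\la v_{s,t},E_tz_t\ra$. So for fixed $h$ and almost every $s$, \eqref{eq:local} gives
\[
\Big||v_{s+h}|^2-|v_s|^2-\int_s^{s+h}\la F_r,z_s+z_{s+h}\ra\,dr\Big|\le Ch^{\alpha+\kappa}\varpi(s,s+h)^{1/2}\big(\|z_s\|_1+\|z_{s+h}\|_1\big).
\]
Divide by $h$ and integrate over $s\in[\tau_1,\tau_2]$, where $0<\tau_1<\tau_2<T$ are Lebesgue points of $|v|^2$. Since $\int\varpi(s,s+h)\,ds\le h\,\varpi(0,T)$, the right-hand side contributes $O(h^{\alpha+\kappa-1/2})$, which tends to zero with $h$. Translations and local averages converge in $L^2$, and so
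\[
|v_{\tau_2}|^2-|v_{\tau_1}|^2=2\int_{\tau_1}^{\tau_2}\la F_r,z_r\ra\,dr .
\]
Hence $|v_t|^2$ agrees almost everywhere with the continuous function $\mathsf e(t)=c+2\int_0^t\la b_r,u_r\ra\,dr$, for some constant $c$.

It remains to show that they agree at every $\tau\in[0,T]$. Let $\varpi_h$ be the value of $\varpi$ on $J_h=[\tau-h,\tau+h]\cap[0,T]$. Choose $t\in J_h$ with $|v_t|^2=\mathsf e(t)$, $z_t\in V$ and $\|z_t\|_1^2\le C\varpi_h/h$. Apply \eqref{eq:local} between $\tau$ and $t$, with $a=t$ and $\varphi=z_t$. This gives
\[
|\la v_t-v_\tau,v_t\ra|\le Ch^{1/2}\varpi_h^{1/2}\|z_t\|_1\le C\varpi_h\longrightarrow0\qquad(h\to0).
\]
By weak continuity, $\mathsf e(\tau)=|v_\tau|^2=|u_\tau|^2$. This proves \eqref{eq:roughLM}. A weakly continuous path in $H$ with continuous norm is continuous.
\end{proof}

\begin{remark}
On the torus, uniqueness and the energy equality also hold for continuous geometric rough paths of finite $p$-variation, which is the setting of \cite{HLN1}. Indeed, \eqref{eq:char} has no drift, so after a time change Theorem \ref{thm:backward} holds with $|t-s|$ replaced by a control. Step~1 then gives \eqref{eq:v} with $\Lambda=0$. Thus $v\in L^2(0,T;V)$ and $\partial_tv\in L^2(0,T;V')$, and \eqref{eq:LM} applied to $v$ yields \eqref{eq:roughLM}.
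\end{remark}

We record what Theorem \ref{thm:forward} says about random drivers. Let $\Omega$ be the space of geometric $\alpha$-H\"older rough paths on $\R$, with the topology of convergence on compact intervals and the shifts $(\vartheta_r\bW)_{s,t}=\bW_{s+r,t+r}$. Fractional Brownian motion with Hurst index $\mathsf H>1/4$ has a canonical lift to $\Omega$ for every $\alpha<\mathsf H$, and the law of the lift is shift invariant \cite[Ch.~15]{FV}, \cite{BRS}.

\begin{corollary}[Random dynamical system]\label{cor:RDS}
Let $\dom$ be a bounded domain, let $f\in V'$ be independent of time, and let $1/4<\alpha<\mathsf H<1$.
\begin{enumerate}[(i)]
\item The map $S(t,\bW)u_0:=u_t$ is continuous on $[0,\infty)\times\Omega\times H$, and
\[
S(t+r,\bW)=S(t,\vartheta_r\bW)S(r,\bW)\qquad\text{for all }t,r\ge0,\ \bW\in\Omega .
\]
Under the law of the lifted fractional Brownian motion, $S$ has a global random attractor.
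\item If $\bW$ is the Stratonovich lift of Brownian motion, then $u$ is adapted and, for $\phi\in V$,
\[
d\la u,\phi\ra=\Big(\la b(u),\phi\ra-\frac12\sum_k\la\Gamma_ku,\Gamma_k\phi\ra\Big)dt+\la u,\Gamma_k\phi\ra\,dW^k
\]
in the It\^o sense. That is, $u$ is the variational solution of the Stratonovich equation.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Continuity and the cocycle property follow from Theorem \ref{thm:forward}. By \eqref{eq:energy} and Poincar\'e's inequality, a closed ball $\mathcal K\subset H$ absorbs every bounded set, uniformly in $\bW$.

Let $u_0^n\to u_0$ weakly. By Theorem \ref{thm:forward}\,(ii), along a subsequence $u^n_s\to u_s$ strongly for some $s\in(0,1)$. Restarting at $s$ gives $u^n_1\to u_1$ strongly. Thus $S(1,\vartheta_{-1}\bW)\mathcal K$ is a compact random set which absorbs every bounded set. By the theorem of Crauel and Flandoli \cite{CF}, such a set yields a global random attractor.

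(ii) Take $\alpha\in(1/3,1/2)$. The variable $u_t$ is a continuous function of $\bW|_{[0,t]}$, so $u$ is adapted. It is bounded in $H$ by a deterministic constant. For smooth $\phi\in V$, sum \eqref{eq:b} over a partition with small mesh. The first-level terms converge in probability to the It\^o integral. At the second level, $\bW^{kl}_{s,t}$ is the iterated It\^o integral plus $\frac12\delta_{kl}(t-s)$. The It\^o parts are martingale differences whose sum tends to zero in $L^2$. The remaining parts converge to
\[
\frac12\sum_k\int\la u,\Gamma_k\Gamma_k\phi\ra\,dt=-\frac12\sum_k\int\la\Gamma_ku,\Gamma_k\phi\ra\,dt .
\]
The identity extends to $\phi\in V$ by density.
\end{proof}

\section{The exponent $1/4$}

In this section $\dom$ is a bounded domain, $e=1$ and $\sigma=\sigma_1$. The iterated integrals of a scalar path are multiples of powers of its increments. So a sequence of scalar paths tends to zero in the rough path metric as soon as it does so in $C^\alpha$.

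\begin{theorem}\label{thm:threshold}
Assume that $D\sigma+D\sigma^T$ does not vanish identically. Then there is a symmetric trace-free matrix $B$ with $P(B\sigma)\ne0$. Let $0<\beta<1/4$ and $W^n_t=n^{-\beta}\sin nt$, and let $u^n$ be the corresponding solutions with initial value $u_0$. Every limit point $u$ of $(u^n)$ in $L^1(0,T;H)$ satisfies
\[
\la u_t,B\sigma\ra=0\qquad\text{for almost every }t .
\]
In particular, if $\la u_0,B\sigma\ra\neq0$, then $u^n$ does not converge to the solution driven by $W=0$, although $W^n\to0$ in the $\alpha$-H\"older rough path metric for every $\alpha<\beta$.
\end{theorem}

\begin{proof}
Write $\sigma=(\sigma^1,\sigma^2)$. For $B=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, the curl of $B\sigma$ is $-\partial_1\sigma^2-\partial_2\sigma^1$ and $\partial_1\sigma^1-\partial_2\sigma^2$, respectively. Since $\operatorname{div}\sigma=0$, at least one of these is not identically zero. We fix such a $B$.

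The linear field $Bx$ is a gradient, and it also equals $\nabla^\perp g$ for a quadratic polynomial $g$. With the cutoff $\eta_\delta$ of Section \ref{sec:layers}, set
\[
r_\delta:=\delta\nabla^\perp(\eta_\delta g),\qquad\phi_\delta:=\delta Bx-r_\delta=\delta\nabla^\perp\big((1-\eta_\delta)g\big)\in V .
\]
The field $r_\delta$ is supported in $\dom_\delta=\{\rho<\delta\}$. Tangency of $\sigma$ gives $|\sigma\cdot\nabla\rho|\le C\rho$ near the boundary, and therefore
\[
\|r_\delta\|_\infty+\delta\|\nabla r_\delta\|_\infty+\|\sigma\cdot\nabla r_\delta\|_\infty\le C .
\]
For $w\in V$ we have $\la w,Bx\ra=0$ and $\|w\|_{L^2(\dom_\delta)}\le C\delta\|w\|_1$. Hence
\[
\|\phi_\delta\|_1\le C\delta^{-1/2},\qquad|\la w,\phi_\delta\ra|+\big|\la w,\Gamma_1\phi_\delta\ra-\delta\la w,B\sigma\ra\big|\le C\delta^{3/2}\|w\|_1 .
\]
By \eqref{eq:energy} and \eqref{eq:bbound}, the $u^n$ are bounded in $L^2(0,T;V)$ and the $b(u^n)$ in $L^2(0,T;V')$. Test \eqref{eq:classical} with $\xi(t)\cos(nt)\,\phi_\delta$, where $\xi\in C^1_c(0,T)$. Since $\dot W^n=n^{1-\beta}\cos nt$, we get
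\[
n^{1-\beta}\delta\,\Big|\int_0^T\xi(t)\cos^2(nt)\,\la u^n_t,B\sigma\ra\,dt\Big|\le C\big(n\delta^{3/2}+\delta^{-1/2}\big).
\]
With $\delta=n^{-1/2}$, the integral is $O(n^{\beta-1/4})$ and tends to zero. If a subsequence converges to $u$ in $L^1(0,T;H)$, then along it the integral also tends to $\frac12\int\xi\,\la u_t,B\sigma\ra\,dt$. As $\xi$ is arbitrary, $\la u_t,B\sigma\ra=0$ almost everywhere.

The last statement follows because the solution for $W=0$ is continuous at $t=0$ and $\|W^n\|_{C^\alpha}\le Cn^{\alpha-\beta}$.
\end{proof}

\section{Appendix}

\subsection{Rough differential equations}

We use the following local form of Lyons' theorem. The state space is a Banach space, and the driver is finite-dimensional.

\begin{lemma}\label{lem:RDE}
Let $\mathcal V_1,\dots,\mathcal V_e$ be vector fields, bounded together with their derivatives of every order, on a ball with centre $y_0$ in a Banach space. Given $\alpha$ and $R$, there are $T_0,C>0$ such that the following holds for $T\le T_0$ and $\|\bW\|_\alpha\le R$.
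\begin{enumerate}[(i)]
\item The equation $dY=\mathcal V_k(Y)\,d\bW^k$, $Y_0=y_0$, has a solution in the concentric ball of half the radius, with $\|Y_{s,t}\|\le C|t-s|^\alpha$. It is the uniform limit of the solutions driven by smooth approximations of $\bW$.
\item For $s<t$ there is a Lipschitz path $\tilde W$ on $[s,t]$, of length at most $C|t-s|^\alpha$, whose iterated integrals over $[s,t]$ agree with $\bW_{s,t}$ up to level $N$. The solution $\tilde Y$ along $\tilde W$ with $\tilde Y_s=Y_s$ stays in the ball, and $\|\tilde Y_t-Y_t\|\le C|t-s|^{(N+1)\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the universal limit theorem \cite{Lyo}. In (ii), take for $\tilde W$ a Carnot--Carath\'eodory geodesic \cite[Sec.~7.5]{FV}. Both $Y_t$ and $\tilde Y_t$ lie within $C|t-s|^{(N+1)\alpha}$ of the same step-$N$ Euler approximation. For $\tilde Y$ this is Taylor's formula. For $Y$ it is Davie's estimate; see \cite[Ch.~10]{FV}, and \cite{BGLY} for Banach spaces. These results are usually stated for globally defined fields. Their proofs evaluate the fields only within distance $O(T^\alpha)$ of $y_0$, so they apply here.
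\end{proof}

\subsection{Boundary layers}\label{sec:layers}

Let $\dom$ be a bounded domain and $\dom_\delta=\{\rho<\delta\}$. Fix a smooth function $\eta$ on $[0,\infty)$, equal to $1$ near $0$ and supported in $[0,1)$, and put $\eta_\delta=\eta(\rho/\delta)$ for $\delta\le\delta_0$. Every $w\in\cH^1$ is tangent to the boundary. So on $\dom_{\delta_0}$ it has a unique stream function $\psi$ with $w=\nabla^\perp\psi$ and $\psi=0$ on $\partial\dom$. We define
\[
R_\delta w:=\nabla^\perp(\eta_\delta\psi).
\]
This operator preserves each $\cH^j$, $j\ge1$, and $w-R_\delta w\in V$.

\begin{lemma}\label{lem:layer}
The following statements hold, with constants independent of $\delta\le\delta_0$ and $\lambda\in[0,1]$.
\begin{enumerate}[(i)]
\item For $w,\chi\in\cH^1$,
\[
|R_\delta w|\le C\delta^{1/2}\|w\|_1,\qquad\|R_\delta w\|_1\le C\delta^{-1/2}\|w\|_1,\qquad|\la\chi,R_\delta w\ra|\le C\delta^{3/2}\|\chi\|_1\|w\|_1 .
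\]
For $w\in\cH^{m+2}$ we also have $\|R_\delta w\|_{(\lambda)}\le C\delta^{-1/2}\|w\|_{(\lambda)}$.
\item For each $w\in\cH^{m+2}$ there is $w'\in\cH^m$ with $w-w'\in V$ and $\|w'\|_m\le C\|w\|_{(1)}$.
\item $\|M(a)\|_\cA\le C\|a\|_{C^{m+2}}$. This also holds on the torus.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The trace inequality on the level curves of $\rho$ gives $\|w\|_{L^2(\dom_\delta)}\le C\delta^{1/2}\|w\|_1$. Poincar\'e's inequality along the normals then gives $\|\psi\|_{L^2(\dom_\delta)}\le C\delta^{3/2}\|w\|_1$. By Leibniz' rule,
\[
\|D^j(\eta_\delta\psi)\|_{L^2}\le C\delta^{3/2-j}\|w\|_1,\qquad j=0,1,2 .
\]
The cases $j=1,2$ are the first two bounds. The third follows from the case $j=0$ and the identity $\la\chi,R_\delta w\ra=-\int\eta_\delta\psi\operatorname{curl}\chi\,dx$.

Since $Z$ is divergence-free, $L\nabla^\perp\psi=\nabla^\perp(Z\cdot\nabla\psi)$. Moreover $Z\cdot\nabla\psi=0$ on $\partial\dom$ and $Z\cdot\nabla\eta_\delta=0$. Hence $LR_\delta=R_\delta L$, which gives the conormal bound.

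(ii) On $\partial\dom$ the field $Z$ is a unit tangent, and $w=\mathsf wZ$ for a scalar function $\mathsf w$. The trace of $L^jw$ is $(\partial_Z^j\mathsf w)Z$, so $\|\mathsf w\|_{H^{m+1}(\partial\dom)}\le C\|w\|_{(1)}$. Take $w'=\nabla^\perp(\eta_{\delta_0}\,\rho\;\mathsf w\circ\pi)$, where $\pi$ is the nearest-point projection onto $\partial\dom$.

(iii) The bounds on $\cH^j$ follow from those for $P$. For the conormal norms we may assume by density that $a$ is smooth. Put $\dot a:=Z\cdot\nabla a+a\,DZ+DZ^Ta$. For smooth $w,\phi\in H$, the identity $\int Z\cdot\nabla(\phi\cdot aw)\,dx=0$ reads
\[
\la M(a)Lw,\phi\ra+\la M(a)w,L\phi\ra+\la M(\dot a)w,\phi\ra=0 .
\]
Subtract from this the same identity with $I$ in place of $a$ and $M(a)w$ in place of $w$. The result is
\[
[L,M(a)]=M(\dot a)-M(DZ+DZ^T)\,M(a).
\]
By induction, the $i$-fold commutator $C_i$ of $L$ with $M(a)$ is bounded on $\cH^1$ by $C\|a\|_{C^{i+1}}$. The claim now follows from
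\[
\lambda^jL^jM(a)=\sum_{i=0}^j\binom ji\,\lambda^iC_i\;\lambda^{j-i}L^{j-i},\qquad j\le m+1 .\qedhere
\]
\end{proof}

\end{document}
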